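# A short proof of the Abdesselam–Chipalkatti theorem on the combinants of a binary pencil

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdesselam and Chipalkatti proved that each odd transvectant $(A,B)_n$, $n\ge5$, of two binary forms of the same order can be recovered from the earlier ones by a quadratic syzygy. We prove this in half a page, without computing any coefficient: the syzygy exists because the wedge product of two highest weight vectors is nonzero. We then give a short, independent derivation of their explicit formula, and extend the existence proof to all semisimple Lie algebras.

## 1. Introduction

The base field has characteristic zero. Let $S_a$ be the $SL_2$-module of binary forms of order $a$ in $x_1,x_2$. For $F\in S_a$, $G\in S_b$ and $0\le m\le\min(a,b)$, the $m$-th transvectant is

$$
(F,G)_m=\frac{(a-m)!\,(b-m)!}{a!\,b!}\sum_{k=0}^m(-1)^k\binom mk
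\frac{\partial^mF}{\partial x_1^{m-k}\partial x_2^k}\,
\frac{\partial^mG}{\partial x_1^k\partial x_2^{m-k}}.
$$

For $A,B\in S_d$, the forms $C_p=(A,B)_p$ with $p\le d$ odd are the *linear combinants* of the pencil spanned by $A$ and $B$.

**Theorem 1** (Abdesselam–Chipalkatti [1, Theorem 2.1]). *Let $3\le r\le\lfloor\frac{d+1}2\rfloor$. There are rational numbers $\alpha_{i,j}$, with $\alpha_{1,r}\ne0$, such that for all $A,B\in S_d$,*

$$
\sum_{\substack{1\le i\le j\\ i+j\le r+1}}\alpha_{i,j}\,(C_{2i-1},C_{2j-1})_{2(r-i-j+1)}=0 .
$$

The only term involving $C_{2r-1}$ is $\alpha_{1,r}C_1C_{2r-1}$, and the Jacobian $C_1$ is nonzero when $A,B$ are independent. So the theorem expresses all the linear combinants recursively through $C_1$ and $C_3$.

### Previous work

Chipalkatti [4] showed that $C_1$ and $C_3$ determine the pencil. He related the quadratic syzygies to the module $\wedge^4S_d$ of Plücker relations, settled the cases $r=3,4$, and posed the general problem. According to [1], a few cases had also been computed by Shenton [7]. By [2], every combinant becomes an iterated transvectant expression in $C_1,C_3$ after multiplication by some power of $C_1$; this does not give a quadratic identity.

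The only proof of Theorem 1 that I know of is in [1]. It constructs a map $\zeta:S_{4(d-r)}\to\wedge^4S_d$ and computes all the coefficients of the associated syzygy, either by a symbolic calculation with several cases or by the Ališauskas–Jucys formula for 9-j symbols. It then proves $\alpha_{1,r}\neq0$, either by a Hilbert–Schmidt norm argument or by an inequality between factorials.

### What is new

- **Section 2 is a complete proof of Theorem 1.** It uses only complete reducibility and the Clebsch–Gordan decomposition, and needs no coefficient formula, inner product or inequality. It also yields a stronger statement: one can take $\alpha_{i,j}=0$ whenever $i\ge3$.
- Section 3 rederives the explicit formula of [1]. Each coefficient comes from a sum with two nonzero terms, and $\alpha_{1,r}$ appears as a sum of positive numbers.
- Section 4 carries the proof over to every irreducible representation of a semisimple Lie algebra. Such an analogue was asked for in [1], where one example for $SL_3$ was found by computer.

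Sections 3 and 4 are not needed for Theorem 1.

The idea of using $\wedge^4S_d$ comes from [4], and the vector (3) below is, up to a scalar, $\zeta(x_1^{4(d-r)})$. The simplification is to use a map *out of* $\wedge^4S_d$ that does not kill this vector. Then $\alpha_{1,r}\ne0$ holds by construction. No result of [1]–[4] is used in the proofs.

## 2. Proof of Theorem 1

We may work over $\mathbb Q$, since a polynomial identity over $\mathbb Q$ holds in every field of characteristic zero.

Let $E,H\in\mathfrak{sl}_2$ act on forms as $x_1\partial_{x_2}$ and $x_1\partial_{x_1}-x_2\partial_{x_2}$. For a finite-dimensional module $M$, let

$$M^{[N]}=\{v\in M: Ev=0,\ Hv=Nv\}$$

be its space of highest weight vectors of weight $N$. We use two textbook facts (see [5, Lecture 11] and [6]).

**(CR) Complete reducibility.** $M$ is a direct sum of modules $S_a$. Consequently every linear map $M^{[N]}\to\mathbb Q\,x_1^N$ extends uniquely to an equivariant map $M\to S_N$.

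**(CG) Clebsch–Gordan.** The transvectants give an isomorphism $S_a\otimes S_b\cong\bigoplus_{m=0}^{\min(a,b)}S_{a+b-2m}$. Consequently an equivariant bilinear map $S_a\times S_b\to S_{a+b-2m}$ is a rational multiple of $(\ ,\ )_m$ if $0\le m\le\min(a,b)$, and is zero otherwise.

Since $(B,A)_p=(-1)^p(A,B)_p$, the skew part of (CG) is $\wedge^2S_d\cong\bigoplus_{p\text{ odd}}S_{2d-2p}$. Thus there are equivariant injections $\iota_p:S_{2d-2p}\to\wedge^2S_d$ such that

$$
A\wedge B=\sum_{p\text{ odd}}\iota_p(C_p). \tag{1}
$$

**Proof of Theorem 1.** Put $n=2r-1$ and $N=4d-2n-2$, so that $5\le n\le d$. The basis $e_k=x_1^{d-k}x_2^k/k!$ of $S_d$ satisfies $Ee_0=0$ and $Ee_k=e_{k-1}$. For odd $p\le d$, let

$$
w_p=\sum_{0\le k<p/2}(-1)^k\,e_k\wedge e_{p-k}. \tag{2}
$$

This vector has weight $2d-2p$, and $Ew_p$ telescopes to $\pm\, e_{(p-1)/2}\wedge e_{(p-1)/2}=0$. As $S_{2d-2p}$ occurs just once in $\wedge^2S_d$, the vector $w_p$ lies in the image of $\iota_p$.

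Since $w_1=e_0\wedge e_1$ and $n\ge5$,

$$
w_1\wedge w_n=\sum_{2\le k<n/2}(-1)^k\,e_0\wedge e_1\wedge e_k\wedge e_{n-k}\ \ne\ 0. \tag{3}
$$

This is a highest weight vector of weight $N$. By (CR), there is an equivariant map $\phi:\wedge^4S_d\to S_N$ with $\phi(w_1\wedge w_n)\ne0$.

By (CG), the bilinear map $(F,G)\mapsto\phi(\iota_pF\wedge\iota_qG)$ is zero if $p+q>n+1$. Otherwise it equals $\theta_{pq}\,(F,G)_{n+1-p-q}$ for some $\theta_{pq}\in\mathbb Q$. The choice of $\phi$ gives $\theta_{1n}\ne0$.

Now substitute (1) into $(A\wedge B)\wedge(A\wedge B)=0$ and apply $\phi$. Elements of $\wedge^2S_d$ commute in the exterior algebra, so

$$
\sum_{p}\theta_{pp}\,(C_p,C_p)_{n+1-2p}+2\sum_{p<q}\theta_{pq}\,(C_p,C_q)_{n+1-p-q}=0,
$$

where $p,q$ are odd and only nonnegative transvectant indices occur. With $p=2i-1$ and $q=2j-1$, this is the required identity, and $\alpha_{1,r}=2\theta_{1n}\ne0$. ∎

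**Complement.** *In Theorem 1 one can also require $\alpha_{i,j}=0$ for $i\ge3$. Thus the combinants satisfy a recurrence in which every term has $C_1$ or $C_3$ as an argument.*

**Proof.** By (CR), choose $\phi$ so that it sends each $v\in(\wedge^4S_d)^{[N]}$ to $c(v)\,x_1^N$, where $c(v)$ is the coefficient of $e_0\wedge e_1\wedge e_2\wedge e_{n-2}$ in $v$. By (3), $\phi(w_1\wedge w_n)\neq0$.

The image of $\iota_p$ has weights at most $2d-2p$, so it involves only the $e_k\wedge e_l$ with $k+l\ge p$. Every splitting of $\{0,1,2,n-2\}$ into two pairs has a pair with sum at most $3$. Hence, for $p,q\ge5$, the functional $c$ vanishes on the submodule $\operatorname{im}\iota_p\wedge\operatorname{im}\iota_q$. By the uniqueness in (CR), so does $\phi$. ∎

## 3. The explicit coefficients

This section is independent of the proof above. Let $n$ be odd, with $5\le n\le d$. For odd $p,q\geq 1$ with $m=n+1-p-q\ge0$, put

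$$
\gamma_p=\frac{\binom dp}{\binom{2d-p+1}p},\qquad
\rho_p=\frac{d-p+1}d,\qquad
t_{pq}=2\gamma_p\gamma_q\,\frac{n!}{p!\,q!\,m!}\,\bigl(p\rho_p+q\rho_q-m\bigr).
$$

**Theorem 2** ([1, §§2–3]). *Summing over all such ordered pairs $(p,q)$, we have*

$$
C_1C_n-\sum_{p,q}t_{pq}\,(C_p,C_q)_m=0. \tag{4}
$$

*The total coefficient $1-2t_{1n}$ of $C_1C_n$ is positive.*

The quantity $8\mathcal N_1/\mathcal N_2$ of [1] is $2t_{2i-1,2j-1}$, so the syzygy of [1] is exactly twice (4).

**Proof.** Set $x_1=1$ and $x_2=x$, and write a form of order $a$ as $F=\sum_k\binom akF_kx^k$. The definition of the transvectant gives

$$
(F,G)_m(0)=\sum_k(-1)^k\binom mkF_k\,G_{m-k}. \tag{5}
$$

Write elements of $S_d\otimes S_d$ as polynomials $P=\sum_{k,l}\binom dk\binom dlP_{k,l}\,x^ky^l$.

*Step 1: the classical Clebsch–Gordan series* [6, §52]. Polarization, followed by multiplication by $\binom dp(x_1y_2-x_2y_1)^p$, is an equivariant map $\sigma_p:S_{2d-2p}\to S_d\otimes S_d$. On powers of a linear form $\ell$ it is given by

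$$
\sigma_p(\ell^{2d-2p})=\binom dp(y-x)^p\,\ell(x)^{d-p}\ell(y)^{d-p}.
$$

Its composite with the $p$-th transvectant map is a scalar. Taking $\ell=1$ and using (5) and Vandermonde's convolution, this scalar is

$$
\binom dp\sum_{k=0}^p\frac{\binom pk^2}{\binom dk\binom d{p-k}}
=\binom dp^{-1}\sum_{k=0}^p\binom{d-k}{p-k}\binom{d-p+k}k=\frac1{\gamma_p}. \tag{6}
$$

Hence, by (CG),

$$
\omega:=A\otimes B-B\otimes A=2\sum_{p\text{ odd}}\gamma_p\,\sigma_p(C_p).
$$

*Step 2: the identity.* Define an equivariant bilinear map on $S_d\otimes S_d$ by

$$
\Psi(F\otimes F',\,G\otimes G')=(F,G)_1\,(F',G')_n .
$$

Odd transvectants are alternating, so $\Psi(\omega,\omega)=2C_1C_n$. By (CG), $\Psi(\sigma_pF,\sigma_qG)$ vanishes if $p+q>n+1$, and otherwise equals $\kappa_{pq}(F,G)_m$ for a constant $\kappa_{pq}$. Therefore

$$
C_1C_n=2\sum_{p,q}\gamma_p\gamma_q\,\kappa_{pq}\,(C_p,C_q)_m .
$$

*Step 3: the constants.* Take $F=1$ and $G=(1+x)^{2d-2q}$. We have $m\le\min(2d-2p,2d-2q)$, and $(F,G)_m(0)=1$ by (5). With $P=\sigma_pF$ and $Q=\sigma_qG$, formula (5) gives

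$$
\kappa_{pq}=\Psi(P,Q)(0)=\sum_k(-1)^k\binom nk\bigl(P_{0,k}\,Q_{1,n-k}-P_{1,k}\,Q_{0,n-k}\bigr).
$$

Here $P=\binom dp(y-x)^p$, so the only nonzero coefficients of $P$ in this sum are $P_{0,p}=1$ and $P_{1,p-1}=-\rho_p$.

To find those of $Q$, put $u_q=\binom dqy^q(1+y)^{d-q}=\sum_l\binom dl\binom lqy^l$. Then

$$
Q=\binom dq(y-x)^q(1+x)^{d-q}(1+y)^{d-q}\equiv u_q+d\,(u_q-\rho_qu_{q-1})\,x\pmod{x^2}.
$$

So $Q_{0,l}=\binom lq$ and $Q_{1,l}=\binom lq-\rho_q\binom l{q-1}$. Since $p$ is odd,

$$
\begin{aligned}
\kappa_{pq}&=\rho_p\binom n{p-1}\binom{n-p+1}q-\binom np\left[\binom{n-p}q-\rho_q\binom{n-p}{q-1}\right]\\
&=\frac{n!}{p!\,q!\,m!}\,\bigl(p\rho_p-m+q\rho_q\bigr).
\end{aligned}
$$

This proves (4).

*Step 4: positivity.* For $0\le k\le n$, let $b_k=\binom{d-k}{n-k}\binom{d-n+k}k$. These are positive integers with $b_k=b_{n-k}$, and their sum is $\binom{2d-n+1}n$, as in (6). We have $b_0=\binom dn$, $b_1=n\rho_n\binom dn$ and $t_{1n}=\gamma_n(1+n\rho_n)$. Hence $t_{1n}=(b_0+b_1)/\sum_k b_k$, and

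$$
1-2t_{1n}=\frac{b_2+b_3+\dots+b_{n-2}}{b_0+b_1+\dots+b_n}>0. \qquad ∎
$$

Step 4 explains the factorial inequality of [1, §3.2]: four terms of a Vandermonde sum add up to less than the whole sum. A counting argument of a similar kind, for a different syzygy, appears in [3].

For example, when $d=7$ and $n=5$, identity (4) reads

$$
\tfrac{10}{21}\,C_1C_5=-5\,(C_1,C_1)_4+\tfrac{40}{11}\,(C_1,C_3)_2+\tfrac{175}{242}\,C_3^2,
$$

in agreement with [1, Example 1.1].

## 4. Semisimple Lie algebras

Let $\mathfrak g$ be a complex semisimple Lie algebra, with raising operators $E_\beta$ indexed by the simple roots. Let $V_\nu$ be the irreducible module of highest weight $\nu$, with a fixed highest weight vector $v_\nu$.

The *Cartan product* is the unique equivariant bilinear map $V_\mu\times V_\nu\to V_{\mu+\nu}$ with $v_\mu\cdot v_\nu=v_{\mu+\nu}$. It has no zero divisors, because by the Borel–Weil theorem it is multiplication of sections of line bundles on the flag variety.

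Let $V=V_\lambda$ with $\lambda\neq0$, and choose a simple root $\alpha$ such that $\lambda-\alpha$ is a weight of $V$. The weight spaces for $\lambda$ and $\lambda-\alpha$ are lines, spanned by vectors $e_0$ and $e_1$. Then $z_1=e_0\wedge e_1$ is a highest weight vector.

Choose a decomposition $\wedge^2V=\bigoplus_i\iota_i(V_{\nu_i})$ into irreducibles with $\iota_1(v_{\nu_1})=z_1$, and put $z_i=\iota_i(v_{\nu_i})$. The weights $\nu_i$ may repeat. Define the linear combinants $K_i\in V_{\nu_i}$ of $A,B\in V$ by

$$A\wedge B=\sum_i\iota_i(K_i).$$

Let $h$ be the linear function on the root lattice that equals $1$ on $\alpha$ and $2$ on every other simple root. Put $\delta_i=h(2\lambda-\nu_i)$. Then $\delta_1=1$ and $\delta_i\ge2$ for $i\ne1$, because $2\lambda$ is not a weight of $\wedge^2V$ and $z_1$ spans the weight space for $2\lambda-\alpha$.

Call $K_i$ *basic* if $2\lambda-\nu_i=k\alpha+\beta$ for some $k\in\{0,1,2\}$ and some simple root $\beta$, possibly equal to $\alpha$.

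**Theorem 3.** *If $K_r$ is not basic, there are equivariant bilinear maps $f_{ij}:V_{\nu_i}\times V_{\nu_j}\to V_{\nu_1+\nu_r}$ such that, for all $A,B\in V$,*

$$
K_1\cdot K_r=\sum_{\delta_i,\,\delta_j<\delta_r}f_{ij}(K_i,K_j).
$$

*Hence the basic combinants recursively determine all the others whenever $K_1\ne0$, in particular for a general pencil.*

**Proof.** We first show that $z_1\wedge z\neq0$ for every nonzero highest weight vector $z\in\wedge^2V$ of weight $\nu_r$. Write $V=L\oplus V'$, where $L=\langle e_0,e_1\rangle$ and $V'$ is the sum of the other weight spaces.

Suppose $z_1\wedge z=0$. Since $\nu_r\ne\nu_1$, we have $z=e_0\wedge a+e_1\wedge b$ with weight vectors $a,b\in V'$, not both zero. Put $c=b$ if $b\ne0$, and $c=a$ otherwise. For every simple root $\beta$,

$$
0=E_\beta z=e_0\wedge E_\beta a+E_\beta e_1\wedge b+e_1\wedge E_\beta b,\qquad E_\beta e_1\in\mathbb Ce_0 .
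$$

Take the component in $e_1\wedge V'$ if $b\neq0$, and in $e_0\wedge V'$ if $b=0$. This gives $E_\beta c\in L$.

As $V$ is irreducible and $c\notin\mathbb Ce_0$, some $E_\beta c$ is nonzero. For this $\beta$, the weight of $c$ is $\lambda-\beta$ or $\lambda-\alpha-\beta$. The weight $\nu_r$ is obtained from it by adding $\lambda$ or $\lambda-\alpha$. So $K_r$ is basic, a contradiction.

It follows that the highest weight vectors $z_1\wedge z_j$ with $\nu_j=\nu_r$ are linearly independent. By complete reducibility, there is an equivariant map $\phi:\wedge^4V\to V_{\nu_1+\nu_r}$ that sends $z_1\wedge z_r$ to $v_{\nu_1+\nu_r}$ and kills the others. As in Section 2,

$$
\sum_{i,j}\phi(\iota_iK_i\wedge\iota_jK_j)=0.
$$

The $(i,j)$ term vanishes unless $\nu_i+\nu_j-\nu_1-\nu_r$ is a nonnegative integer combination of simple roots. In that case $\delta_i+\delta_j\le1+\delta_r$, with equality only if $\nu_i+\nu_j=\nu_1+\nu_r$.

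A nonzero term with $\delta_j\ge\delta_r$ therefore has $i=1$ and $\nu_j=\nu_r$. By the choice of $\phi$, it has $j=r$ and equals $K_1\cdot K_r$. The same holds with $i$ and $j$ exchanged. All the remaining terms have $\delta_i,\delta_j<\delta_r$, which proves the identity.

The last assertion follows by induction on $\delta_r$, since the Cartan product has no zero divisors. Finally, $K_1$ is not identically zero, because the vectors $A\wedge B$ span $\wedge^2V$. ∎

**Examples.** For $\mathfrak{sl}_2$, the basic combinants are $C_1$ and $C_3$.

For $\mathfrak{sl}_3$ and the partition $\lambda=(3,1)$, the summands of $\wedge^2V$ are $(5)$, $(5,3)$, $(4,1)$, $(3,2)$, $(1,1)$, as listed in [1, §4]. The corresponding values of $2\lambda-\nu_i$ are

$$
\alpha_2,\quad\alpha_1,\quad\alpha_1+\alpha_2,\quad2\alpha_1+\alpha_2,\quad3\alpha_1+2\alpha_2 .
$$

With $\alpha=\alpha_2$, the last two are not basic. So they are recovered from the first three by division by the combinant of type $(5)$. This is Proposition 4.1 of [1], which was obtained there by computer.
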